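\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25truemm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{setting}[defn]{Setting}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\perf}{\mathrm{D}_{\mathrm{pf}}}
\newcommand{\qcoh}{\mathrm{D}_{\mathrm{qcoh}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ang}[1]{\langle #1\rangle}

\title{Fourier-Mukai partners of open subschemes of abelian varieties\\ via translation orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
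We give a short proof of a theorem of Matsukawa: in characteristic zero, a scheme of finite type with the same category of perfect complexes as an open subscheme of an abelian variety \(A\) is open in an abelian variety \(B\) derived equivalent to \(A\).
After an ample twist, the complexes on \(A\) attached to the points of the scheme are translates of one another, and \(B\) is the quotient of \(A\) by their finite stabilizer.
The argument needs no Matsui spectra, dg-enhancements, semi-homogeneous sheaves or classification of point objects.
It also removes the dimension hypothesis from the theorem.
\end{abstract}

\section{Introduction}

A smooth projective complex variety derived equivalent to an abelian variety is abelian, by a theorem of Huybrechts and Nieper-Wisskirchen \cite{HN}.
Their argument uses the Beauville-Bogomolov decomposition.
A second approach starts from the derived invariance of \(\mathrm{Aut}^0\times\mathrm{Pic}^0\); see Rosay \cite{Ros}, Popa-Schnell \cite{PS} and, in arbitrary characteristic, Kurama \cite{Ku}.
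Twisted versions are due to Lane \cite{La1,La2}.
All of these results concern projective partners.

Matsukawa \cite[Theorem 1.1]{Mk} extended the theorem to open subschemes of abelian varieties and to arbitrary partners of finite type.
That proof, the only one we know in this generality, uses dg-enhancements to show that the partner is smooth and to embed it in the Matsui spectrum.
It then locates the image using de Jong and Olsson's classification of point objects \cite{JO} and Mukai's moduli spaces of semi-homogeneous sheaves.

The proof given here neither uses nor reproves these results.
It has three steps.
First, each closed point \(x\) of the partner \(X\) determines a complex \(F_x\) on \(A\).
The complexes coming from an affine open subset of \(X\) are recognized by their morphisms from two fixed objects, so being some \(F_x\) is an open condition in families.
Second, after an ample twist, only a finite group \(\Sigma\) of translations fixes \(F_x\).
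Hence the translation orbits are open in \(X\), there is just one of them, and \(X\) is open in \(A/\Sigma\).
Third, the family of translates descends to \(A/\Sigma\).
It defines an equivalence because any two points of \(A/\Sigma\) can be translated simultaneously into \(X\), where orthogonality is known.
Beyond basic algebraic geometry, we need only the general facts recalled in Section \ref{sec:prelim}.

Several of the ideas have precedents.
Recovering a variety from the images of its skyscraper sheaves goes back to Bondal and Orlov \cite{BO}.
The plan of showing that \(X\) is a connected open part of a space of objects on \(A\) is that of \cite{Mk}.
Our openness statement, Proposition \ref{prop:family}, is an elementary counterpart of the open immersions into the moduli space of complexes \cite[Lemma 5.2]{LO} and into the Matsui spectrum \cite{IM,Mk}.
From the latter theory we borrow the use of a single generator to obtain an open condition.
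Stabilizers and orbits for \(A\times\widehat A\) are central to \cite{Mu,JO,La1}, and \cite{La1} studies them by an ample twist followed by the Fourier transform.
Finally, the descent step adapts Mukai's criterion for the existence of a universal family; see \cite[Section 4.6]{HL}.

\begin{thm}[Partners of open subschemes]\label{thm:main}
Let \(k\) be an algebraically closed field of characteristic zero, \(U\) an open subscheme of an abelian variety \(A\) over \(k\), and \(X\) a \(k\)-scheme of finite type.
If there is a \(k\)-linear exact equivalence \(\perf(U)\cong\perf(X)\), then \(X\) admits an open immersion into an abelian variety \(B\) with \(\perf(B)\cong\perf(A)\).
One can take for \(B\) a quotient of \(A\) by a finite subgroup.
\end{thm}

\begin{cor}[{\cite[Corollary 1.2]{Mk}}]\label{cor:main}
If moreover \(U=A\), then \(X\) is an abelian variety.
\end{cor}

Theorem \ref{thm:main} is stated in \cite{Mk} with the additional hypothesis \(\dim X\le\dim A\).

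\subsection*{Notations and assumptions}
The field \(k\) is algebraically closed of characteristic zero, and functors are \(k\)-linear.
Schemes are of finite type over \(k\) and need not be separated.
A \emph{point} is always a closed point, and we identify an open or closed subset with its set of points.

We write \(\qcoh(Y)\) for the derived category of \(\sO_Y\)-modules with quasi-coherent cohomology sheaves \(\cH^i\), and \(\perf(Y)\) for the subcategory of perfect complexes.
We put \(\Hom^*(E,F)=\bigoplus_i\Hom(E,F[i])\).
The equation \(\Hom^*(E,F)=k\) means that this space is one-dimensional and lies in degree zero.
The thick subcategory generated by \(G\) is \(\ang{G}\).

The abelian variety \(A\) has dimension \(g\), addition \(m\) and translations \(t_a\).
The projections of a product \(A\times T\) are \(p\) and \(q\), and \(\cF_t\) is the derived restriction of \(\cF\in\perf(A\times T)\) to \(A\times\{t\}\).

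\section{Preliminaries}\label{sec:prelim}

An exact functor \(\Lambda:D\to D'\) of triangulated categories is a \emph{localization} if it induces an equivalence \(D/\ker\Lambda\cong D'\).
We recall the formal properties of such a functor \cite[Chapter II, \S2]{Ve}.
It is essentially surjective, and every morphism \(\Lambda E\to\Lambda F\) has the form \(\Lambda(v)\Lambda(s)^{-1}\), where the cone of \(s\) lies in \(\ker\Lambda\).
Thick subcategories of \(D'\) correspond to thick subcategories of \(D\) containing \(\ker\Lambda\), and a composite of localizations is a localization.
Finally,
\begin{equation}\label{eq:local}
\Hom^*(\ker\Lambda,F)=0\quad\Longrightarrow\quad
\Lambda:\Hom^*(E,F)\xrightarrow{\ \sim\ }\Hom^*(\Lambda E,\Lambda F)\ \text{ for all }E.
\end{equation}

\begin{thm}\label{thm:standard}
The following statements are known.
\begin{enumerate}
\item (\cite[Section 5.2]{TT}, \cite[Theorem 6.8]{Rou})
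If \(V\) is open in a smooth scheme \(Y\), then restriction \(\perf(Y)\to\perf(V)\) is a localization, and its kernel is \(\ang{G}\) for a single object \(G\).

\item (\cite[Theorem 3.1.1]{BB})
For any scheme \(Y\), an object of \(\qcoh(Y)\) that receives no nonzero morphism from a perfect complex is zero.

\item (\cite[Theorem 1.1]{BB})
Let \(Y\) be a smooth projective variety.
A contravariant cohomological functor \(h\) from \(\perf(Y)\) to vector spaces is representable if \(\sum_i\dim h(E[i])<\infty\) for every \(E\).

\item (Bondal-Orlov, Bridgeland; \cite[Propositions 7.1 and 7.6]{Hu})
Let \(Y,Z\) be smooth projective varieties of dimension \(g\) with trivial canonical bundles, and let \(\cE\in\perf(Y\times Z)\).
Suppose that for all points \(z,z'\in Z\) we have \(\Hom(\cE_z,\cE_z)=k\), and \(\Hom(\cE_z,\cE_{z'}[i])=0\) unless \(z=z'\) and \(0\le i\le g\).
Then \(\cE\) is the kernel of an equivalence \(\perf(Z)\to\perf(Y)\).
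\end{enumerate}
\end{thm}

No idempotent completion is needed in (1), because coherent sheaves on \(V\) extend to \(Y\) and coherent sheaves on \(Y\) are perfect.

\section{Representing objects and their families}

If \(U\) is empty, then so is \(X\), and Theorem \ref{thm:main} holds with \(B=A\).
We therefore work in the following setting for the rest of the paper.

\begin{setting}\label{setting}
The open subscheme \(U\subset A\) is nonempty, \(\phi:\perf(U)\to\perf(X)\) is an exact equivalence, and
\[
\Psi:\perf(A)\to\perf(X),\qquad E\mapsto\phi(E|_U).
\]
By Theorem \ref{thm:standard} (1), \(\Psi\) is a localization.
We fix \(E_0\in\perf(A)\) and an isomorphism \(\Psi E_0\cong\sO_X\).
\end{setting}

Let \(x\in X\) be a point.
For \(E\in\perf(A)\), the space \(\Hom^*(\Psi E,k(x))\), computed in \(\qcoh(X)\), is finite-dimensional because \(\Psi E\) is perfect.
Theorem \ref{thm:standard} (3) thus gives an object \(F_x\in\perf(A)\) with a natural isomorphism
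\begin{equation}\label{eq:rep}
\Hom(E,F_x)\cong\Hom(\Psi E,k(x)).
\end{equation}

\begin{prop}\label{prop:points}
The scheme \(X\) is smooth and connected of dimension \(g\).
For all points \(x,y\in X\), we have \(\Psi F_x\cong k(x)\) and
\begin{equation}\label{eq:ext}
\Hom^*(F_x,F_y)\cong\Hom^*(k(x),k(y)).
\end{equation}
In particular, \(\Hom(F_x,F_x)=k\), and \(F_x\cong F_y\) only if \(x=y\).
\end{prop}

\begin{proof}
By the Yoneda lemma, \eqref{eq:rep} has the form \(h\mapsto\varepsilon\circ\Psi(h)\) for some \(\varepsilon:\Psi F_x\to k(x)\).
It also shows that \(\Hom^*(\ker\Psi,F_x)=0\), so \(h\mapsto\Psi(h)\) is bijective by \eqref{eq:local}.
As \(\Psi\) is essentially surjective, \(\Hom(P,\varepsilon)\) is bijective for every \(P\in\perf(X)\).
Hence \(\varepsilon\) is an isomorphism by Theorem \ref{thm:standard} (2), and \eqref{eq:ext} follows from \eqref{eq:local}.

In particular \(k(x)\) is perfect, so \(\sO_{X,x}\) is regular, say of dimension \(d\).
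By \eqref{eq:ext} and the Koszul resolution, \(\Hom(F_x,F_x[i])\ne0\) exactly when \(0\le i\le d\).
Serre duality on \(A\) makes this range symmetric under \(i\mapsto g-i\).
Thus \(d=g\).

For connectedness we use the usual argument \cite[Proposition 3.10]{Hu}.
A disconnection of \(X\) would split \(\perf(U)\) as a product of two nonzero triangulated categories.
The objects \(\sO_U\) and \(k(u)\), for \(u\in U\), are indecomposable, and \(\Hom(\sO_U,k(u))\ne0\), so they all lie in one factor.
An object of the other factor is orthogonal to every \(k(u)\) and is therefore zero, a contradiction.
\end{proof}

Let \(T\) be a smooth variety and \(\cF\in\perf(A\times T)\).
We have a contravariant exact functor
\begin{equation}\label{eq:H}
H:\perf(A)\to\perf(T),\qquad H(E)=\mathbf{R}q_*\mathbf{R}\mathcal{H}om(p^*E,\cF).
\end{equation}
By base change, the derived fiber of \(H(E)\) at \(t\) is \(\mathbf{R}\Hom(E,\cF_t)\), naturally in \(E\).

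\begin{prop}\label{prop:family}
There are an open subset \(W\subset T\) and a morphism \(f:W\to X\) such that, for all points \(t\in T\) and \(x\in X\),
\[
\cF_t\cong F_x\quad\Longleftrightarrow\quad t\in W\ \text{ and }\ f(t)=x.
\]
\end{prop}

\begin{proof}
Since the \(F_x\) are pairwise non-isomorphic, the displayed condition defines a set \(W\) and a map \(f\) on points.
It suffices to show, for each affine open \(V\subset X\), that \(f^{-1}(V)\) is open and that \(r\circ f\) is a regular function for every \(r\in\Gamma(V,\sO_V)\).

Put \(\Psi_V(E)=(\Psi E)|_V\).
As \(X\) is smooth, Theorem \ref{thm:standard} (1) shows that \(\Psi_V\) is a localization.
Its kernel is \(\ang{G}\), where \(G\) is the direct sum of a generator of \(\ker\Psi\) and a lift to \(\perf(A)\) of a generator of \(\ker(\perf(X)\to\perf(V))\).
We claim that, for \(F\in\perf(A)\),
\begin{equation}\label{eq:test}
F\cong F_x\text{ for some }x\in V
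\quad\Longleftrightarrow\quad
\Hom^*(G,F)=0\ \text{ and }\ \Hom^*(E_0,F)=k.
\end{equation}
The forward implication follows from \eqref{eq:rep}.
Conversely, the conditions on the right and \eqref{eq:local} give \(\Hom^*(\sO_V,\Psi_VF)=k\).
Since \(V\) is affine, this means that \(\Psi_VF\cong k(x)\cong\Psi_VF_x\) for some \(x\in V\).
By \eqref{eq:local} again, \(\Psi_V\) is fully faithful on objects right orthogonal to \(\ang{G}\).
Hence \(F\cong F_x\), which proves the claim.

By \eqref{eq:test} and Nakayama's lemma, \(f^{-1}(V)\) is the open subset of \(T\) on which \(H(G)\) vanishes and \(H(E_0)\) is a line bundle in degree zero.

Now regard \(r\in\Gamma(V,\sO_V)\) as an endomorphism of \(\Psi_VE_0\).
Write \(r=\Psi_V(v)\Psi_V(s)^{-1}\), where \(s,v:E'\to E_0\) and the cone of \(s\) lies in \(\ang{G}\).
Over \(f^{-1}(V)\), the functor \(H\) vanishes on \(\ang{G}\), so \(H(s)\) is invertible.
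There \(H(s)^{-1}H(v)\) is an endomorphism of the line bundle \(H(E_0)\), that is, a regular function.
On the fiber at \(t\), it sends \(h:E_0\to\cF_t\) to the morphism \(h'\) with \(h's=hv\).
Since \(\Psi_V\cF_t\cong k(f(t))\), we obtain
\[
\Psi_V(h')=\Psi_V(h)\circ r=r(f(t))\cdot\Psi_V(h).
\]
By \eqref{eq:local}, \(h'=r(f(t))\,h\).
So this regular function is \(r\circ f\).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{defn}
An object \(F\in\perf(A)\) is \emph{positive} if there is an ample line bundle \(L\) such that \(\cH^i(F)\otimes L^{-1}\) is globally generated for all \(i\).
\end{defn}

Positivity is preserved by translations and by tensoring with ample line bundles.
By Serre's theorem, every object becomes positive after tensoring with a high power of a given ample line bundle.

Fix a point \(x\in X\), and put
\[
F=F_x,\qquad \cF=m^*F\in\perf(A\times A),\qquad \Sigma=\{a\in A\mid t_a^*F\cong F\}.
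\]
Then \(\cF_a=t_a^*F\).
Proposition \ref{prop:family} gives an open neighborhood \(W\) of \(0\) in \(A\) and a morphism \(f:W\to X\) with \(t_a^*F\cong F_{f(a)}\) for \(a\in W\).
The image of \(f\) is
\[
O(x)=\{y\in X\mid F_y\text{ is isomorphic to a translate of }F_x\}.
\]

\begin{prop}\label{prop:orbit}
If \(F\) is positive, then \(\Sigma\) is finite, and \(f\) induces an open immersion \(W/\Sigma\to X\) with image \(O(x)\).
\end{prop}

\begin{proof}
The subgroup \(\Sigma=f^{-1}(x)\) is locally closed in \(A\), hence closed.
Its identity component is trivial by Lemma \ref{lem:finite} below, so it is finite.
The set \(W\) is \(\Sigma\)-stable, and \(f(a)=f(a')\) if and only if \(a-a'\in\Sigma\).
Thus \(f\) induces an injective morphism \(W/\Sigma\to X\).
Both schemes are smooth and connected of dimension \(g\), so this morphism is dominant.
It is birational because the characteristic is zero, and it is separated because its source is.
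By Zariski's main theorem, it is an open immersion.
\end{proof}

\begin{lem}\label{lem:finite}
Let \(K\in\perf(A)\) be nonzero and positive, and let \(C\subset A\) be an abelian subvariety with \(t_c^*K\cong K\) for all \(c\in C\).
Then \(C=0\).
\end{lem}

\begin{proof}
After translating \(K\), we may assume that \(0\) lies in the support of some \(\cH^i(K)\).
The ordinary restriction \(Q=\cH^i(K)|_C\) is a nonzero coherent sheaf on \(C\), isomorphic to all its translates.
It is locally free on a dense open subset, hence everywhere, of some rank \(n\ge1\).
For some ample \(L\) on \(C\), the bundle \(Q\otimes L^{-1}\) is globally generated, and so is its determinant \(\det Q\otimes L^{-n}\).
Thus \(\det Q\) is ample and is fixed by all translations of \(C\).
An ample line bundle is fixed by only finitely many translations \cite[\S6, Application 1]{Mum}, so \(C=0\).
\end{proof}

\begin{prop}\label{prop:kernel}
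Assume that \(F\) is positive, and let \(\pi:A\to B=A/\Sigma\) be the quotient.
There is an equivalence \(\perf(B)\to\perf(A)\) sending \(k(\pi(a))\) to \(t_a^*F\) for every point \(a\in A\).
\end{prop}

\begin{proof}
We first make a twist of \(\cF\) equivariant.
The complex \(H(E_0)\) of \eqref{eq:H} is a line bundle near \(0\), because \(\Hom^*(E_0,F)=k\).
Hence the dual sheaf \(M=\cH^0(H(E_0))^\vee\) is reflexive of rank one on the smooth variety \(A\), so it is a line bundle.
Put \(\cG=\cF\otimes q^*M\).

Let \(\sigma\in\Sigma\) act on \(A\times A\) by \(\tau_\sigma=\mathrm{id}\times t_\sigma\), and choose an isomorphism \(u:t_\sigma^*F\to F\).
It induces \(m^*u:\tau_\sigma^*\cF\to\cF\), and hence, as \(p\tau_\sigma=p\), an isomorphism \(t_\sigma^*H(E_0)\to H(E_0)\).
Taking the inverse transpose on \(\cH^0\) gives \(\mu(u):t_\sigma^*M\to M\).
Since \(\Hom(F,F)=k\), any other choice of \(u\) is \(cu\) with \(c\in k^\times\), and \(\mu(cu)=c^{-1}\mu(u)\).
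Therefore
\[
\lambda_\sigma=m^*u\otimes q^*\mu(u):\tau_\sigma^*\cG\to\cG
\]
does not depend on \(u\).
If \(u,u'\) are choices for \(\sigma,\sigma'\), then \(u\circ t_\sigma^*u'\) is a choice for \(\sigma+\sigma'\).
It follows that \(\lambda_{\sigma+\sigma'}=\lambda_\sigma\circ\tau_\sigma^*\lambda_{\sigma'}\).

Next we descend \(\cG\) along the \'etale \(\Sigma\)-cover \(\rho=\mathrm{id}\times\pi\).
The \(\lambda_\sigma\) define an action of \(\Sigma\) on the object \(\rho_*\cG\) of the idempotent complete category \(\perf(A\times B)\).
Let \(\cE\) be the direct summand cut out by the idempotent \(|\Sigma|^{-1}\sum_{\sigma}\sigma\).
Then \(\cH^i(\cE)=(\rho_*\cH^i(\cG))^\Sigma\).
By Galois descent for coherent sheaves \cite[\S7]{Mum}, the composite \(\rho^*\cE\to\rho^*\rho_*\cG\to\cG\) is an isomorphism on every cohomology sheaf.
Consequently \(\cE_{\pi(a)}\cong\cG_a\cong t_a^*F\).

Finally, let \(a,a'\in A\).
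As \(W\) is a dense open subset, there is \(b\in A\) with \(a+b,\,a'+b\in W\).
Translating by \(b\) and applying \eqref{eq:ext}, we get
\[
\Hom^*(\cE_{\pi(a)},\cE_{\pi(a')})\cong\Hom^*\bigl(k(f(a+b)),\,k(f(a'+b))\bigr).
\]
The two points on the right coincide exactly when \(\pi(a)=\pi(a')\).
Since \(X\) is smooth of dimension \(g\), the kernel \(\cE\) satisfies the hypotheses of Theorem \ref{thm:standard} (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix an ample line bundle \(L\) on \(A\).
Replacing \(\phi\) by \(\phi_n=\phi(-\otimes L^{-n}|_U)\) in Setting \ref{setting} replaces each \(F_x\) by \(F_x\otimes L^n\).
The sets
\[
X_n=\{x\in X\mid F_x\otimes L^n\text{ is positive}\}
\]
increase with \(n\) and cover \(X\).
Each \(X_n\) is open: by Proposition \ref{prop:orbit} for \(\phi_n\), a point \(x\in X_n\) has an open neighborhood on which \(F_y\otimes L^n\) is a translate of \(F_x\otimes L^n\), and hence positive.
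Since \(X\) is noetherian, \(X_n=X\) for some \(n\).
Replacing \(\phi\) by \(\phi_n\), we may assume that every \(F_x\) is positive.

The sets \(O(x)\) partition \(X\), and they are now all open by Proposition \ref{prop:orbit}.
As \(X\) is connected, \(X=O(x)\) for any point \(x\).
Thus \(X\cong W/\Sigma\) is an open subscheme of \(B=A/\Sigma\), and \(\perf(B)\cong\perf(A)\) by Proposition \ref{prop:kernel}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Keep the notation of the preceding proof, and suppose that \(a\in A\setminus W\).
Every \(F_y\) is isomorphic to \(t_w^*F\) for some \(w\in W\), and \(\pi(w)\ne\pi(a)\).
By \eqref{eq:rep} and Proposition \ref{prop:kernel},
\[
\Hom^*(\Psi(t_a^*F),k(y))\cong\Hom^*(t_a^*F,F_y)=0
\]
for all \(y\in X\), so \(\Psi(t_a^*F)=0\).
This is impossible when \(U=A\), since \(\Psi\) is then an equivalence.
Hence \(W=A\) and \(X\cong B\).
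\end{proof}

For a general moduli space of simple semi-homogeneous sheaves, one is guaranteed only a twisted universal sheaf and a twisted derived equivalence \cite{La1}.
In Proposition \ref{prop:kernel}, it is the lift \(E_0\) of \(\sO_X\) that rules out a twist.

\end{document}
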